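\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\sd}{\overline{SD}}
\newcommand{\sdt}{\widetilde{SD}}
\newcommand{\sdq}{\overline{SD}/{\sim}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\STq}{\overline{\mathcal{ST}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Simplifying compactified string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Poirier and Rounds: the cellular chains of the compact space $\sd$ of string diagrams give operations on the chains of a free loop space, the induced operations factor through the homology of the quotient of $\sd$ by slides, and in degree zero they are the operations of Cohen and Godin.
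The proof rests on the observation that each component of $\sd$ has the homotopy type of a torus.
It works over any commutative ring and computes all the induced operations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed oriented manifold of dimension $d$, with free loop space $LM$.
Families of loops can be intersected and then reconnected where they meet.
The first operation obtained in this way was the loop product
\[ H_i(LM)\otimes H_j(LM)\to H_{i+j-d}(LM) \]
of Chas and Sullivan \cite{CS}.
Cohen and Godin \cite{CG} attached an operation to every Sullivan chord diagram and showed that these operations form a positive boundary topological quantum field theory (TQFT).
Tamanoi \cite{Tam} showed that most of them vanish.
Operations indexed by higher homology classes of spaces of graphs were constructed by Chataur \cite{Cha} and Godin \cite{God}, and recently, with $\infty$-categorical methods, by Bianchi \cite{Bia}.

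Poirier and Rounds \cite{PR} lifted the Cohen--Godin operations to chains.
Their parameter space is a compact cell complex $\sd=\sd(g,k,\ell)$ of circles with chords attached.
Their \emph{geodesic construction} caps with a Thom cocycle, which forces the two ends of each chord to be close in $M$, and then maps the chords to short geodesics.
Sliding chords over one another gives a quotient map $q\colon\sd\to\sdq$.
We prove their main theorem, which reads as follows.

\begin{thm}
Let $M$ be a closed oriented Riemannian manifold of dimension $d$.
Let $g\ge0$ and $k,\ell\ge1$, with $\chi=2g-2+k+\ell\ge1$.
Take coefficients in a commutative ring $R$.
\begin{enumerate}
\item The geodesic construction gives a chain map
\[ \ST\colon \mathcal C_i(\sd)\otimes C_j(LM^k)\to C_{i+j-\chi d}(LM^\ell). \]
\item The induced map $\ST_*$ on homology factors as $\STq\circ(q_*\otimes1)$ for a map
\[ \STq\colon H_i(\sdq)\otimes H_j(LM^k)\to H_{i+j-\chi d}(LM^\ell). \]
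\item For $i=0$ and $R$ a field, the maps $\STq$ recover the Cohen--Godin positive boundary TQFT on $H_*(LM)$.
\end{enumerate}
\end{thm}

Here $LM^k=(LM)^k$.
Part (2) is the sense in which $\ST$ induces a map on the homology of the quotient in \cite[Corollary 4.7]{PR}, where $R$ is a field.
Here as there, $\ST$ determines $\STq$ only on the image of $q_*\otimes1$.

The argument of \cite{PR} builds $\ST$ one cell at a time and checks it on every face.
It then repeats the construction on a larger family of graphs to obtain a chain homotopy for each slide, and compares the homotopy types of two spaces of diagrams.
The closest later work is by Drummond-Cole, Poirier and Rounds \cite{DPR}.
They prove analogues of (1) and (3) for a larger space, using a straightening construction for trees and a patching theorem for Thom classes, and leave the quotient aside.

We need none of these constructions.
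Chord ends can collide in $\sd$, but they cannot pass one another.
Spacing them evenly therefore deforms each component onto a torus, swept out by rotating the marked points.
This fact reduces (2) to a study of points and loops in $\sd$.

In Section 1 we describe the components of $\sd$.
In Section 2 we define $\ST$ by a single cap product, so that (1) is immediate.
In Section 3 we compute the operation of one diagram.
In Section 4 we prove (2).
We find that $\ST_*=0$ unless $g=0$ and $\ell\le2$, and in those cases we write down slide-invariant angle coordinates.
In Section 5 we deduce (3).

Several ideas are borrowed.
The use of short geodesics is due to Sullivan \cite{Sul} and was carried out in \cite{PR}.
Capping once over the whole parameter space follows \cite{DPR}, and our treatment of cap products follows Hingston and Wahl \cite{HW}.
Orientations are governed by a determinant line, as in \cite{God}.
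Lemma \ref{euler} and parts (2) and (3) of Proposition \ref{points} are essentially results of Tamanoi \cite{Tam}; see also \cite{HW}.
We include their proofs.
What we add is the reduction to tori and its use in Section 4.
From \cite{PR} we take only the objects that appear in the statement of the theorem.

\subsection*{Conventions}
We set $S^1=\R/\Z$ and $I=[0,1]$.
Chains have coefficients in $R$ and cochains have coefficients in $\Z$.
Products follow the conventions of \cite{Hat}.
Since string diagrams are connected, $\ST$ is a sum over the components of $M$, and the theorem is trivial for a point.
So we assume that $M$ is connected and $d\ge1$.

\section{The moduli space of string diagrams}

\subsection{Diagrams and slides}
We recall the definitions of \cite{PR}.
A fatgraph is a graph with a cyclic order on the half-edges at each vertex.
It thickens to an oriented surface, whose boundary components are called its boundary cycles.

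\begin{definition}
A \emph{string diagram} of type $(g,k,\ell)$ is a connected metric fatgraph built from $k$ disjoint circles of length $1$, the \emph{inputs}, and $\chi$ edges of length $1$, the \emph{chords}.
The ends of the chords are attached to points of the circles, and several ends may share a point.
Each input is a boundary cycle, and there are $\ell$ further boundary cycles, the \emph{outputs}.
The inputs and outputs are numbered, and each has a marked point.
\end{definition}

We parametrize each boundary cycle by $S^1$, at constant speed and starting from its marked point.
The outputs are directed so that they run along the inputs in the positive direction.
Reading an output from its marked point and omitting the chords gives a sequence of arcs of the inputs, which we call the \emph{reduced output}.

The space $\sd$ of string diagrams is topologized as a space of marked metric fatgraphs.
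Its open cells are the combinatorial types of marked diagrams.
At a $0$-cell, all chord ends lie at the input marked points and all output marked points lie at vertices.
Along a $1$-cell the same holds with one exception: either one vertex travels once around an input, or one output marked point travels along an edge.
The symbol $\mathcal C_*(\sd)$ may denote the cellular chains of this structure or of the regular subdivision used in \cite{PR}.

\begin{definition}
Suppose that an end of a chord $h$ is next to an end of another chord $h'$ in the cyclic order at a vertex.
A \emph{slide} moves this end of $h$ along the side of $h'$ to the other end of $h'$.
The numbering and the marked points are carried along, so that the reduced outputs do not change.
Slides generate the equivalence relation $\sim$.
\end{definition}

The condition on reduced outputs spells out the convention of \cite[Section 4]{PR}, where collapsing the chords is constant on slide classes.
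We use nothing else about the effect of a slide on the output marked points.

\subsection{The components of $\sd$}
Contracting each input of a diagram to a vertex gives its \emph{core} $K$.
This is a connected fatgraph with $k$ numbered vertices, $\chi$ edges and $\ell$ numbered boundary cycles.
Its first Betti number is
\[ b=\chi-k+1=2g+\ell-1. \]
Let $A_K$ be the group of automorphisms of $K$ that preserve the numberings.
Note that an automorphism of a connected fatgraph which fixes a half-edge is the identity.

\begin{lemma}\label{aut}
The group $A_K$ acts on $C_1(K;\R)$ with determinant $1$.
It is trivial if $g=0$.
\end{lemma}

\begin{proof}
Attaching a disc to each boundary cycle of $K$ gives a closed oriented surface of genus $g$.
An element $\sigma\in A_K$ acts on its cellular chains, and is the identity on $C_0$, $C_2$, $H_0$ and $H_2$.
Hence $\det(\sigma|C_1)=\det(\sigma|H_1)$, which is $1$ because $\sigma$ preserves the intersection form.

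If $\sigma\ne1$, it fixes no half-edge, so its trace on $C_1$ is at most $0$.
For $g=0$ the Hopf trace formula would then give $2\ge k+\ell=\chi+2$, which is false.
\end{proof}

The torus $T=(S^1)^k\times(S^1)^\ell$ acts on $\sd$ by moving the input marked points backward and the output marked points forward.
This makes $H_*(\sd)$ a module over $H_*(T)$.

\begin{prop}\label{tori}
The diagrams with core $K$ form a component $\sd_K$ of $\sd$.
\begin{enumerate}
\item If $g=0$, every orbit map $T\to\sd_K$ is a homotopy equivalence.
\item For any $g$, there is an orbit $T/A_K$ whose inclusion in $\sd_K$ is a homotopy equivalence.
The $H_*(T)$-module $H_*(\sd_K)$ is generated in degrees $0$ and $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sdt_K$ be the space of diagrams together with an isomorphism of the core with $K$.
Such a diagram is given by two kinds of data.
The first is the lengths of the arcs between consecutive chord ends, which are nonnegative and sum to $1$ on each input.
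The second is the positions of the marked points, measured from a chosen chord end on each boundary cycle.
Thus
\[ \sdt_K=B_K\times T, \]
where $B_K$ is a product of simplices and $T$ acts by translation.
A marked diagram has no automorphisms, so $A_K$ acts freely on $\sdt_K$, with quotient $\sd_K$.
The finitely many spaces $\sd_K$ are compact, connected and disjoint, so they are the components.
Part (1) now follows from Lemma \ref{aut}.

The diagrams with evenly spaced chord ends form the copy of $T$ over the barycenter of $B_K$.
It is preserved by $A_K$, and its inclusion in $\sdt_K$ is a homotopy equivalence.
Since the action is free, the same holds for the inclusion of the quotients $T/A_K\subset\sd_K$.
Here $A_K$ acts on $T$ by translations, and every nontrivial element rotates the first input.
So the subtorus $T'\subset T$ that fixes the first marked point embeds in the torus $T/A_K$ with codimension one.
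Therefore $T/A_K\cong T'\times S^1$, and (2) follows.
\end{proof}

\section{The chain map $\ST$}

\subsection{Capping near a closed set}\label{cap}
Let $F$ be a closed subset of a space $P$.
A cochain is \emph{supported on $F$} if it vanishes on the simplices in $P-F$.
Let $u$ be a cocycle of degree $m$ supported on $F$, and let $f\colon N\to Q$ be a map defined on an open neighborhood of $F$.

Call a chain \emph{small} if each of its simplices lies in $N$ or in $P-F$.
Subdivision gives a chain homotopy inverse $s$ to the inclusion of the small chains, and both $s$ and the homotopy preserve the chains of every subspace \cite[Proposition 2.21]{Hat}.
If $z$ is small, then $z\cap u$ lies in $N$.
So we can define
\[ [u,f]\colon C_*(P)\to C_{*-m}(Q),\qquad [u,f](z)=f_\#(sz\cap u). \]
The formula $\partial(z\cap u)=(-1)^m(\partial z\cap u-z\cap\delta u)$ shows that this is a chain map of degree $-m$, that is, $\partial[u,f]=(-1)^m[u,f]\partial$.

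On homology, $[u,f]$ is computed by choosing a small representative $z$ and forming $f_\#(z\cap u)$.
The usual identities for cap products then give the following rules on homology.
\begin{itemize}
\item[(a)] The map $[u,f]$ is unchanged if we shrink $N$, enlarge $F$ inside $N$, change $f$ by a homotopy, or add to $u$ the coboundary of a cochain supported on $F$.
\item[(b)] For $\phi\colon P'\to P$ we have $[u,f]\circ\phi_*=[\phi^*u,f\phi]$.
\item[(c)] For a cocycle $y$ on $P$ we have $[y\cup u,f](z)=[u,f](z\cap y)$.
\end{itemize}
If $u$ also vanishes on a subspace $P_0$, the same recipe extends $[u,f]$ to $H_*(P,P_0)$.
In this relative setting, (a) holds if the cochain vanishes on $P_0$, (b) holds for maps of pairs, and (c) holds whenever $y$ vanishes on $P_0$.

\subsection{The Thom class}\label{thom}
Let $\tau\in H^d(M^2,M^2-\Delta)$ be the Thom class of the diagonal.
It restricts on the diagonal to the Euler class $e\in H^d(M)$, which is zero when $d$ is odd \cite[Sections 9--11]{MS}.

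Let $E\to\sd$ be the bundle whose fiber over $\Gamma$ consists of all assignments of a point of $M$ to each of the $2\chi$ chord ends.
Over $\sd_K$ it is $(\sdt_K\times M^{2\chi})/A_K$.
Let $D\subset E$ be the subbundle on which the two ends of each chord receive the same point.
It has a fiberwise tubular neighborhood, since $A_K$ acts on $M^{2\chi}$ by isometries.

Ordering and directing the chords identifies a fiber of $(E,D)$ with $((M^2)^\chi,\Delta^\chi)$, and also gives a basis of $C_1(K;\R)$.
Reversing a chord, or exchanging two, multiplies $\tau^{\times\chi}$ by $(-1)^d$.
So this class depends only on the resulting orientation of $C_1(K;\R)$.
By Lemma \ref{aut}, an orientation of $C_1(K;\R)$ therefore orients the normal bundle of $D$ over all of $\sd_K$.

Choose such an orientation for each $K$.
When $K$ is a tree, the boundary map identifies $C_1(K;\R)$ with $\{v\in\R^k:\sum v_i=0\}$, and we use one fixed orientation of this hyperplane.
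Let
\[ U\in C^{\chi d}(E,E-D) \]
be a cocycle representing the Thom class of the normal bundle.

\subsection{The geodesic construction}
Regard $\gamma\in LM^k$ as a map from the inputs of a diagram to $M$.
Evaluating it at the chord ends gives
\[ \ev\colon\sd\times LM^k\to E. \]
The cocycle $u=\ev^*U$ is supported on $\ev^{-1}(D)$.
Let $N$ be the open neighborhood of this set on which the images of the two ends of each chord are closer than the injectivity radius.
For $(\Gamma,\gamma)\in N$, extend $\gamma$ over $\Gamma$ by sending each chord to the shortest geodesic, and restrict to the outputs.
This defines
\[ \out\colon N\to LM^\ell. \]
This map is continuous.
Indeed, in the coordinates $B_K\times T$ each output is a rotated concatenation of continuously varying paths with continuously varying durations, and a path of duration zero is constant.

Let $\iota\colon\mathcal C_*(\sd)\to C_*(\sd)$ send each cell to the signed sum of its simplices in the barycentric subdivision of the regular cell structure.
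This chain map induces the usual isomorphism from cellular to singular homology.

\begin{definition}
The geodesic construction is the map
\[ \ST(c\otimes x)=[u,\out]\bigl(\iota(c)\times x\bigr). \]
\end{definition}

It is a composite of chain maps, which proves part (1) of the Theorem.

\begin{remark}
The steps of this formula are those of \cite[Section 2]{PR}: take a fundamental chain, excise, cap, insert geodesics, and restrict to the outputs.
The one difference is that we choose the Thom cocycle on $E$ and not on a single fiber $M^{2\chi}$.
Over a closed cell the two choices are cohomologous up to sign.
Ours avoids ordering the chords by means of the marked points, an order which jumps when a chord end crosses a marked point.
\end{remark}

\subsection{Rotations}
Let $S^1$ act on $LM$ by $(\theta\gamma)(t)=\gamma(t+\theta)$.

\begin{lemma}\label{rotate}
For $a'\in H_*((S^1)^k)$, $a''\in H_*((S^1)^\ell)$, $c\in H_*(\sd)$ and $x\in H_*(LM^k)$,
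\[ \ST_*\bigl((a'\times a'')c\otimes x\bigr)=\pm\,a''\,\ST_*(c\otimes a'x), \]
with a sign that depends only on the degrees.
\end{lemma}

\begin{proof}
The action of $T$ lifts to $E$, preserving $D$ and its oriented normal bundle.
So the action map $T\times E\to E$ pulls the Thom class $[U]$ back to $1\times[U]$.
For $\theta=(\theta',\theta'')\in T$ we have
\[ \ev(\theta\Gamma,\gamma)=\theta\,\ev(\Gamma,\theta'\gamma),\qquad
\out(\theta\Gamma,\gamma)=\theta''\out(\Gamma,\theta'\gamma). \]
The lemma follows from rule (b) and the identity $(a''\times z)\cap(1\times u)=\pm\,a''\times(z\cap u)$.
\end{proof}

\section{The operation of a single diagram}

Write $\Phi_\Gamma=\ST_*([\Gamma]\otimes-)$.
This map depends only on the component of $\Gamma$.

\subsection{Comparison with Cohen and Godin}
Let $V$ be the vertex set of $\Gamma$, and let $\Delta_\Gamma\subset M^V$ be the submanifold on which the two endpoints of every chord have equal coordinates.
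Under the evaluation fibration $LM^k\to M^V$, let $F_\Gamma$ be the preimage of $\Delta_\Gamma$ and let $W$ be the preimage of a small tubular neighborhood.
The inclusion $F_\Gamma\subset W$ has a homotopy inverse $p$.

Order and direct the chords compatibly with the orientation chosen in Section \ref{thom}, listing first those of a maximal forest in the subgraph of chords.
The equations given by the chords of this forest cut out $\Delta_\Gamma$ transversally.
So the product of their classes $\tau$ is a Thom class of $\Delta_\Gamma$.
Let $\nu$ be its pullback to $LM^k$, and put
\[ \rho_!=[\nu,p]\colon H_*(LM^k)\to H_*(F_\Gamma). \]
This is the Thom collapse followed by the Thom isomorphism.

If the chords form a forest, then $\Gamma$ is a Sullivan chord diagram.
Its Cohen--Godin operation is by definition $\mu_\Gamma=(\rho_{\out})_*\rho_!$, where $\rho_{\out}\colon F_\Gamma\to LM^\ell$ is given by the reduced outputs \cite[Section 2]{CG}.

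\begin{prop}\label{single}
Let $\epsilon\in H^*(F_\Gamma)$ be the product, over the chords outside the maximal forest, of the pullback of $e$ by evaluation at an end of the chord.
Then
\[ \Phi_\Gamma(x)=\out_*(\rho_!x\cap\epsilon). \]
In particular, $\Phi_\Gamma=\mu_\Gamma$ if the chords form a forest.
\end{prop}

\begin{proof}
Over $\Gamma$, the class of $u$ is the product of $\nu$ with the classes $\tau$ of the remaining chords.
Each of these restricts to $e$ on $F_\Gamma$, so their product restricts to $p^*\epsilon$ on $W$.
Also $\out\simeq\out\circ p$ on $W$.
This gives the formula.
For a forest, $\epsilon=1$, and on $F_\Gamma$ the map $\out$ differs from $\rho_{\out}$ only by pausing along the chords.
Shrinking the pauses is a homotopy between them.
\end{proof}

\subsection{The Euler class}
We also write $e$ for the pullback of the Euler class by evaluation at the base point of a loop.
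Let $[\mathrm{pt}]\in H_0(LM^2)$ be the class of a pair of constant loops.

\begin{lemma}[Tamanoi]\label{euler}
\leavevmode
\begin{enumerate}
\item If $z\in H^*(LM)$ has positive degree, then $e\cup z=0$.
\item If $(\alpha,\beta)\colon P\to LM^2$ is a family of pairs of loops with a common base point, then $(\alpha,\beta)_*(x\cap e)=\langle e,x\rangle[\mathrm{pt}]$ for all $x\in H_*(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $I\times LM$, let $v$ be the pullback of $\tau$ by $(t,\gamma)\mapsto(\gamma(0),\gamma(t))$.
Near its support, let $f=(f_1,f_2)$ be the pair of loops obtained by closing up $\gamma|_{[0,t]}$ and $\gamma|_{[t,1]}$ with shortest geodesics.
Let $\kappa\colon LM\to M\to LM$ send a loop to the constant loop at its base point.
At $t=0$ we have $v=e$ and $f\simeq(\kappa,1)$.
At $t=1$ we have $v=e$ and $f\simeq(1,\kappa)$.

By excision, $v\cup f_1^*z$ extends to a class on $I\times LM$.
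Its restrictions to the two ends agree, so $e\cup z=e\cup\kappa^*z$.
The right side comes from a class of degree greater than $d$ on $M$, which proves (1).

Likewise, the map $\Psi$ that $[v,f]$ induces on $H_*(\{t\}\times LM)$ is independent of $t$.
Thus
\[ \Psi(x)=(\kappa,1)_*(x\cap e)=(1,\kappa)_*(x\cap e). \]
The first expression is fixed by $(\kappa\times1)_*$.
Applying this map to the second gives $\Psi(x)=(\kappa,\kappa)_*(x\cap e)$, which is $\langle e,x\rangle[\mathrm{pt}]$ because $\kappa$ factors through $M$.
For (2), take $t=\frac12$ and apply rule (b) to the concatenation $\alpha\cdot\beta\colon P\to LM$.
\end{proof}

\begin{prop}\label{points}
\leavevmode
\begin{enumerate}
\item If $(g,\ell)=(0,1)$, then $\Phi_\Gamma$ is unchanged by slides.
\item If $(g,\ell)=(0,2)$, then $\Phi_\Gamma$ is independent of $\Gamma$ and takes values in $R\,[\mathrm{pt}]$.
\item In all other cases $\Phi_\Gamma=0$.
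\end{enumerate}
\end{prop}

\begin{proof}
The three cases are $b=0$, $b=1$ and $b\ge2$.

If $b=0$, the chords form a forest, so $\Phi_\Gamma=\mu_\Gamma$.
A slide of $h$ over $h'$ does not change $V$, $\Delta_\Gamma$ or $\rho_{\out}$.
It replaces $\partial h$ by $\partial h\pm\partial h'$, a change of basis of determinant $1$.
So a positively oriented list of chords remains positively oriented, and it gives the same orientation of the normal bundle of $\Delta_\Gamma$.
This proves (1).

If $b\ge1$, move $\Gamma$ within its component to a $0$-cell.
Then $\Delta_\Gamma$ is the diagonal $M\subset M^k$ and $\epsilon=e^b$.
This is zero if $b\ge2$ or if $d$ is odd.
If $b=1$, Proposition \ref{single} and Lemma \ref{euler}(2) give
$\Phi_\Gamma(x)=\langle e,\rho_!x\rangle[\mathrm{pt}]$.
For even $d$, the orientation of the normal bundle of $M\subset M^k$ does not depend on the chords, so neither does this formula.
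\end{proof}

\section{Operations on the homology of the quotient}

We now prove part (2) of the Theorem.

\subsection{Genus zero}
We first show that the angles which matter for $\ST_*$ can be measured on $\sdq$.
For $\ell=1$ they are the familiar angles on a cactus; see \cite{CV} for cacti.

\begin{lemma}\label{angles}
Let $g=0$ and $\ell\le2$.
There is a continuous map $w\colon\sdq\to T$ such that, for every $\Gamma$, the map $\theta\mapsto wq(\theta\Gamma)$ is homotopic to the identity of $T$ if $\ell=1$, and to the projection onto $(S^1)^k\times\{0\}$ if $\ell=2$.
\end{lemma}

\begin{proof}
In both cases we use the core to select one chord end on each input $i$, and let $w_i\in S^1$ be its coordinate.
Then $w_i$ is continuous on $\sd$, and $w_i(\theta\Gamma)=w_i(\Gamma)+\theta_i$.

Suppose $\ell=1$.
The core is a tree and $k\ge2$.
On input $i$, select the chord end that leads toward input $i+1$, with indices taken modulo $k$.
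Let $r_i$ be the retraction of $\Gamma$ onto input $i$ that collapses each branch to its point of attachment.
Thus $r_i$ sends input $i+1$ to $w_i$.
Put
\[ w_{k+1}=r_1(\text{output marked point})-w_1. \]
This continuous function is unchanged by rotating the inputs, and has degree one under rotation of the output.
For a point $z$ of the output, $r_i(z)$ is the point from which the output next runs along input $i$.
So all of $w_1,\dots,w_{k+1}$ can be read off from the reduced output, and they are unchanged by slides.

Suppose $\ell=2$.
The core is a planar graph with exactly one cycle, which separates the two outputs.
If vertex $i$ is off the cycle, select the chord end that leads toward the cycle.
If it is on the cycle, the cycle divides input $i$ into two arcs, one in each output and possibly of length zero.
Select the chord end of the cycle at which the arc in the first output begins.
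Put $w_{k+1}=w_{k+2}=0$.

It remains to see that slides preserve $w_i$.
If both outputs run along input $i$ for a positive length, then $w_i$ can be read off from the reduced outputs.
Otherwise the cycle avoids input $i$, or enters and leaves it at the same point.
In this case, delete the open edges of input $i$ from $\Gamma$ and contract each other input to a point.
The cycle survives in the resulting graph.
Since the core has no other cycle, each component contains exactly one vertex of input $i$, and $w_i$ is the vertex in the only component that is not a tree.
A slide changes neither the vertices nor the number of edges of a component, so it preserves $w_i$.
\end{proof}

\begin{prop}
If $g=0$, then $\ST_*$ factors through $q_*\otimes1$.
\end{prop}

\begin{proof}
By Proposition \ref{tori}(1), $H_*(\sd)$ is spanned by classes $(a'\times a'')[\Gamma]$.
By Lemma \ref{rotate}, such a class acts by
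\begin{equation}\label{formula}
x\mapsto\pm\,a''\,\Phi_\Gamma(a'x).
\end{equation}
If $\ell\ge3$, this is zero by Proposition \ref{points}, and we take $\STq=0$.

Let $\ell\le2$.
The function $\Gamma\mapsto\Phi_\Gamma$ is locally constant and unchanged by slides, so it is constant over each component of $\sdq$.
Choose a diagram $\Gamma_0$ over each component.
For a homology class $c$ of that component, put
\[ \STq(c\otimes x)=\ST_*\bigl((w_*c)[\Gamma_0]\otimes x\bigr). \]
Now let $c=q_*((a'\times a'')[\Gamma])$.
By Lemma \ref{angles}, $w_*c=a'\times a''$, unless $\ell=2$ and $a''$ has positive degree.
Outside that case, $\STq(c\otimes-)$ is \eqref{formula} because $\Phi_{\Gamma_0}=\Phi_\Gamma$.
In that case $w_*c=0$, and \eqref{formula} is also zero, because $\Phi_\Gamma$ takes values in $R\,[\mathrm{pt}]$ and constant loops are fixed by rotation.
\end{proof}

\subsection{Positive genus}
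The following proposition lets us take $\STq=0$, and so completes the proof of part (2).

\begin{prop}
If $g\ge1$, then $\ST_*=0$.
\end{prop}

\begin{proof}
By Proposition \ref{points} and Lemma \ref{rotate}, the submodule $H_*(T)\cdot H_0(\sd)$ acts by zero.
By Proposition \ref{tori}(2), it contains a nonzero multiple of every integral class.
This settles the case $\mathbb Q\subset R$.
It also settles $d=1$ for every $R$, since $\sd$ and the powers of $LS^1\simeq\Z\times S^1$ have free integral homology.
The rest of the proof deals with torsion when $d\ge2$.
By Proposition \ref{tori}(2) and Lemma \ref{rotate}, it suffices to show that $H_1(\sd)$ acts by zero.

\emph{Reduction to a $1$-cell.}
Over each $0$-cell, $\ev$ takes values in a copy of $M^k\subset E$, which meets $D$ in the diagonal $M$.
Since $\chi\ge k+1$ and $d\ge2$, we have $\chi d-1>kd$, and hence
\begin{equation}\label{vanish}
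H^{\chi d}(M^k,M^k-M)=H^{\chi d-1}(M^k,M^k-M)=0.
\end{equation}
So we may change $U$ by a coboundary to make it vanish on all these copies of $M^k$.
Then $[u,\out]$ extends to homology relative to the $0$-cells.
It suffices to show that it kills $c_*[I]\times x$ for every $1$-cell $c\colon I\to\sd$ and every $x\in H_*(LM^k)$.

In the diagram $c(t)$, the chord ends lie at the $k$ input marked points and at one further point, with coordinate $t$ on some input $i$.
(If only an output marked point moves, choose any $i$; the further point then carries no chord.)
So over $c$ the map $\ev$ factors through $I\times M^{k+1}$, with coordinates
\[ t,\qquad x_0=\gamma_i(t),\qquad x_j=\gamma_j(0)\quad(1\le j\le k). \]
The pullback $U_c$ of $U$ is supported on $I\times D_c$, where $D_c$ is a diagonal of $M^{k+1}$, that is, a submanifold defined by equating some coordinates.
It vanishes on $\partial I\times M^k$, where $M^k=\{x_0=x_i\}$, and this subspace contains the image of $\partial I\times LM^k$.

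Let $D'\supset D_c$ be any diagonal with $D'\cap M^k=M$.
Let $C^*_{D'}$ be the complex of cochains on $I\times M^{k+1}$ that are supported on $I\times D'$ and vanish on $\partial I\times M^k$.
By rule (a), we may change $U_c$ by coboundaries in this complex, as long as the output map is defined near the preimage of $D'$.
The exact sequence of restriction to $\partial I\times M^k$, together with \eqref{vanish} and duality, gives
\begin{equation}\label{top}
H^{\chi d}(C^*_{D'})\cong H^{\chi d}(M^{k+1},M^{k+1}-D')\cong H_{(k+1-\chi)d}(D';\Z).
\end{equation}
If $\chi>k+1$, this group is zero, and taking $D'=D_c$ finishes the proof.

\emph{The case $\chi=k+1$.}
Here $g=\ell=1$.
Our $k+1$ points cut the inputs into $k+1$ arcs, and the output traverses them in a cyclic order independent of $t$.
Define $D'$ by equating the coordinate at the end of each arc with the one at the beginning of the next.
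Consecutive arcs are joined by a possibly empty path of chords, so $D'\supset D_c$.
All the arcs are closed except the two on input $i$.
So these equations identify each remaining coordinate with $x_0$ or with $x_i$, and $(x_0,x_i)$ maps $D'$ diffeomorphically onto $M^2$.

Near the preimage of $D'$, let $f(t,\gamma)$ be the loop that follows $\gamma$ along the arcs in order and crosses each gap by the shortest geodesic.
Near the preimage of $D_c$ we have $\out\simeq f$: move the starting point to the beginning of the first arc, straighten the broken geodesic in each gap inside a convex ball, and reparametrize.
So we may use $f$ as the output map.

By \eqref{top}, a class in $H^{\chi d}(C^*_{D'})$ is determined by its value on the fundamental class $[M^{k+1}]$.
The $k+1$ chords on $k+1$ points contain a cycle.
As in Proposition \ref{single}, the product of their classes $\tau$ therefore has a factor $e$, so the value of $U_c$ is a multiple of $\langle e,[M]\rangle$.
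Let $\nu'$ be a Thom cocycle of $D'$.
Choose cocycles on $M$ representing $e$ and a generator $\omega$ of $H^d(M)$, and put
\[ y=x_i^*e\cup(x_0^*\omega-x_i^*\omega). \]
This cocycle vanishes on $M^k$, so $y\cup\nu'$ lies in $C^*_{D'}$.
The value of $y\cup\nu'$ on $[M^{k+1}]$ is $\pm\langle e,[M]\rangle$.
Hence $U_c$ is cohomologous to $n\,y\cup\nu'$ for some integer $n$.
Pulling back to $I\times LM^k$ and applying rule (c), we get
\[ [u,\out]\bigl(c_*[I]\times x\bigr)=n\,[\nu',f]\bigl(([I]\times x)\cap y\bigr). \]

Finally, $y$ involves only $t$ and $\gamma_i$.
In $H^d(I\times LM,\partial I\times LM)$, the class of $x_0^*\omega-x_i^*\omega$ is the suspension of some $z\in H^{d-1}(LM)$.
So the class of $y$ is, up to sign, the suspension of $e\cup z$.
This is zero by Lemma \ref{euler}(1).
\end{proof}

\section{Recovering the TQFT}

Let $R$ be a field, so that $H_*(LM^k)=H_*(LM)^{\otimes k}$.
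The TQFT of \cite{CG} assigns to a connected surface of type $(g,k,\ell)$ the operation $\mu_\Gamma$ of any Sullivan chord diagram of that type.
For odd $d$, the sign of $\mu_\Gamma$ depends on a convention for orienting the normal bundle.
It matters only when $(g,\ell)=(0,1)$, since the other operations then vanish, and we use the convention of Section \ref{thom}.

\begin{prop}
The class of every point of $\sdq$ acts under $\STq$ by the Cohen--Godin operation of type $(g,k,\ell)$.
\end{prop}

\begin{proof}
Lift the point to $\sd$, and move it within its component to a diagram $\Gamma$ with evenly spaced chord ends.
The chords of $\Gamma$ are disjoint, so Proposition \ref{single} gives
\[ \STq(q_*[\Gamma]\otimes-)=\Phi_\Gamma=\mu_\Gamma.\qedhere \]
\end{proof}

Points span $H_0(\sdq)$, so the operations in degree zero are exactly those of Cohen and Godin.
In particular they obey the same gluing law, and the types $(0,2,1)$ and $(0,1,2)$ give the product and coproduct of the same Frobenius algebra without counit.
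This proves part (3) of the Theorem.

\begin{thebibliography}{DPR}

\bibitem[Bia]{Bia} A.~Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

\bibitem[CS]{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[Cha]{Cha} D.~Chataur, \emph{A bordism approach to string topology}, arXiv:math/0306080.

\bibitem[CG]{CG} R.~L.~Cohen and V.~Godin, \emph{A polarized view of string topology}, Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308, Cambridge Univ. Press, 2004; arXiv:math/0303003.

\bibitem[CV]{CV} R.~L.~Cohen and A.~A.~Voronov, \emph{Notes on string topology}, arXiv:math/0503625.

\bibitem[DPR]{DPR} G.~C.~Drummond-Cole, K.~Poirier and N.~Rounds, \emph{Chain-level string topology operations}, arXiv:1506.02596.

\bibitem[God]{God} V.~Godin, \emph{Higher string topology operations}, arXiv:0711.4859.

\bibitem[Hat]{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

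\bibitem[HW]{HW} N.~Hingston and N.~Wahl, \emph{Product and coproduct in string topology}, arXiv:1709.06839.

\bibitem[MS]{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. 76, Princeton Univ. Press, 1974.

\bibitem[PR]{PR} K.~Poirier and N.~Rounds, \emph{Compactifying string topology}, arXiv:1111.3635.

\bibitem[Sul]{Sul} D.~Sullivan, \emph{String topology: background and present state}, arXiv:0710.4141.

\bibitem[Tam]{Tam} H.~Tamanoi, \emph{Loop coproducts in string topology and triviality of higher genus TQFT operations}, J. Pure Appl. Algebra 214 (2010); arXiv:0706.1276.

\end{thebibliography}

\end{document}
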